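# Ionic A+B→C Fronts with Arbitrary Mobilities and Valences: Existence, Front Law, and a Sweeping Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instantaneous reaction of two initially separated electrolytes is studied under local electroneutrality, with no restriction on the diffusion coefficients or valences of the four ions. We prove that a self-similar front exists for all parameters. For a large ratio $a_0/b_0$ of the initial concentrations, we determine the diffusion coefficient $D_f$ of the front up to an error that tends to zero, and show that the density of the product tends to $b_0$. There is a sharp mobility threshold beyond which the background ions of the dilute electrolyte are swept up by the front. Their concentration then diverges, and $D_f$ acquires a term with a nonuniversal coefficient that is found in closed form. Consequences for Liesegang patterns are drawn.

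## I. Introduction

When two reagents $A$ and $B$ start on opposite sides of $x=0$, the product $C$ forms in a narrow front at $x_f=\sqrt{2D_ft}$ and is deposited at a constant density $c_0$ [1]. These two numbers are the input to theories of Liesegang bands [2]. For neutral reagents they are known for all diffusion coefficients [3], and the approach to the self-similar state has been proved [4].

Real reagents are usually ions, accompanied by background ions $\hat A$ and $\hat B$. The resulting diffusion potential has long been known to affect mass transfer with reaction [5]. Unger and Rácz [6] examined its effect on the front for monovalent ions, three of which share one diffusion coefficient. They inferred the scaling form by presupposing a unique solution, and obtained $D_f$ and $c_0$ numerically. Bena et al. [7] added an applied field but took all mobilities equal.

On the mathematical side, Mielke and Schindler [8] constructed similarity profiles for systems $\partial_t\mathbf u=\partial_x^2\mathbf A(\mathbf u)$ with monotone $\mathbf A$. Ionic fluxes are in general not of this form. To our knowledge, neither an existence proof nor an analytical law for $D_f$ has been given for general mobilities.

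Our purpose is to supply both. We keep the following assumptions of the sharp-front model of Ref. [6]:

1. Transport is one-dimensional and obeys the Nernst–Planck law.
2. The solution is locally neutral and carries no net current.
3. The reaction is instantaneous, and its neutral product does not act back on the ions.

The restrictions on mobilities and valences are dropped.

Section II formulates the problem and establishes a contraction property of the ionic currents. Section III uses it to prove existence. The front law and the sweeping transition are derived in Sec. IV, and Sec. V applies them to Liesegang patterns.

## II. Equations for the ionic currents

Let $a,m$ be the concentrations of the anions $A,\hat B$, and $b,p$ those of the cations $B,\hat A$. Reversing all charges changes nothing. Concentrations are counted in equivalents, that is, as magnitudes of charge density. Ion $i$ has valence of magnitude $z_i\ge1$ and diffusion coefficient $D_i=1/\delta_i$. The smallest and largest $\delta_i$ are $\delta_-$ and $\delta_+$.

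Put $\xi=x/\sqrt{2t}$. Write the fluxes as $J_i(\xi)/\sqrt{2t}$ and the field, in thermal units, as $E(\xi)/\sqrt{2t}$. The concentrations $n_i\in\{a,b,p,m\}$ then obey

$$n_i'=\pm z_in_iE-\delta_iJ_i,\qquad J_i'=\xi n_i', \tag{1}$$

with the upper sign for cations, together with

$$p+b=a+m,\qquad J_p+J_b=J_a+J_m, \tag{2}$$

$$(p,m)\to(a_0,0)\ \ (\xi\to-\infty),\qquad (p,m)\to(0,b_0)\ \ (\xi\to+\infty). \tag{3}$$

A *profile* is a solution with a front at some $\xi=v$, in the following sense:

- $p,m$ are positive and continuous, and $J_p,J_m$ are continuous.
- $u=p-m$ is positive for $\xi<v$ and negative for $\xi>v$, with $a=\max(u,0)$ and $b=\max(-u,0)$.
- Equations (1) hold classically on each side of $v$.

By (2), the two reagents enter the front at equal rates.

It is useful to regard $A$ and $B$ as a single charge carrier, labeled $0$. The charges and currents of the three carriers are

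$$\rho=(p,-m,-u),\qquad I=(J_p,-J_m,J_m-J_p).$$

Both vectors are continuous and have zero sum. Set $s=(z_pp,\,z_mm,\,z_aa+z_bb)$ and $w_i=s_i/\sum_js_j$. Let $\delta_0$ equal $\delta_a$ behind the front and $\delta_b$ ahead of it. Neutrality gives $E=\sum_j\delta_jI_j/\sum_js_j$, so that

$$\rho_i'=w_i\sum_j\delta_jI_j-\delta_iI_i,\qquad I'=\xi\rho'. \tag{4}$$

In the variable $\tau=\xi^2/2$, the currents thus obey the master equation of a Markov chain that leaves state $i$ at rate $\delta_i$ and lands in $j$ with probability $w_j$. The next lemma applies the standard contraction of such chains [9]. It plays the role that the Euclidean flux bound plays in Ref. [8].

Throughout, $\|\cdot\|$ is the $\ell^1$ norm, and $C,c>0$ denote constants that depend only on the $z_i$ and $D_i$ unless stated otherwise.

**Lemma.** *Let $w(\xi)$ be any measurable probability vector and let $\delta_i(\xi)\in[\delta_-,\delta_+]$ be measurable. Zero-sum solutions of (4) satisfy $\|\rho'\|\le2\delta_+\|I\|$ and*

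$$\|I(\xi)\|\le e^{-\delta_-(\xi^2-\xi_0^2)/2}\|I(\xi_0)\|\qquad(\xi\ge\xi_0\ge0\ \text{ or }\ \xi\le\xi_0\le0), \tag{5}$$

$$\|I(\xi)\|\le C(1+\xi)\|\rho(\xi)-\rho(\infty)\|\ \ (\xi\ge0),\qquad \|I(0)\|\le C\|\rho(-\infty)-\rho(\infty)\|. \tag{6}$$

*For prescribed zero-sum limits $\rho(\pm\infty)$ there is exactly one such solution.*

*Proof.* The bound on $\rho'$ is immediate. Put $e_i=\delta_i-\delta_-\ge0$. Since $\sum I_j=0$,

$$dI_i/d\tau=-\delta_-I_i+w_i\sum_je_jI_j-e_iI_i .$$

Hence $d\|I\|/d\tau\le-\delta_-\|I\|+|\sum e_jI_j|-\sum e_j|I_j|\le-\delta_-\|I\|$, which gives (5).

For $\xi_0\ge0$, integrating $\rho'=I'/\xi$ by parts yields

$$\rho(\xi_0)-\rho(\infty)=\int_{\xi_0}^\infty\frac{I(\xi_0)-I(\xi)}{\xi^2}\,d\xi .$$

Take the scalar product with the vector of signs of $I(\xi_0)$. By (5), the result is at least

$$\|I(\xi_0)\|\int_{\xi_0}^\infty\frac{1-e^{-\delta_-(\xi^2-\xi_0^2)/2}}{\xi^2}\,d\xi\ \ge\ \frac{c\,\|I(\xi_0)\|}{1+\xi_0}.$$

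The same argument, with the same sign vector, applies to $\rho(-\infty)-\rho(0)$. Adding the two at $\xi_0=0$ completes (6). The linear map $I(0)\mapsto\rho(-\infty)-\rho(\infty)$ of the zero-sum plane is therefore injective, hence bijective. ∎

The tails are Gaussian, so we may define

$$P=\int_\xi^\infty p,\qquad M=\int_{-\infty}^\xi m,\qquad Q=P+M .$$

Integrating $J_i'=\xi n_i'$ gives

$$J_p=\xi p+P,\quad J_m=\xi m-M,\quad J_a=\xi a+Q\ (\xi<v),\quad J_b=\xi b-Q\ (\xi>v). \tag{7}$$

The front parameters are

$$D_f=v^2,\qquad c_0=Q(v)/|v|\quad(v\neq0). \tag{8}$$

Three combinations of the concentrations obey equations free of $E$. The first is $\Pi=\sum_in_i/z_i$. With $W=\delta_mM/z_m-\delta_pP/z_p$,

$$\Pi'=-\xi\sum_i\frac{\delta_in_i}{z_i}+W+\begin{cases}-\delta_aQ/z_a,&u>0,\\ +\delta_bQ/z_b,&u<0.\end{cases} \tag{9}$$

The other two are variables of Slotboom type [10]. Put

$$l=z_a/z_p,\quad k=z_m/z_p,\quad \alpha=\delta_a+l\delta_p,\quad \beta=\delta_m+k\delta_p .$$

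Then $X=ap^l$ and $Y=mp^k$ satisfy

$$X'=-(\alpha\xi+l\delta_pP/p)X-\delta_aQp^l\qquad(u>0), \tag{10}$$

$$Y'=-(\beta\xi+k\delta_pP/p)Y+\delta_mMp^k. \tag{11}$$

## III. Existence of the concentration profiles

**Theorem 1.** *A profile exists for all valences, all positive diffusion coefficients and all $a_0,b_0>0$.*

*Proof.* Constants in this proof may also depend on $a_0,b_0$ and on the point near which we work.

*Regularized problem.* Given a continuous zero-sum $\rho$ and $\varepsilon>0$, define $w$ from

$$s=(z_pp^+,\ z_mm^+,\ z_au^++z_b(-u)^++\varepsilon),$$

where $f^+=\max(f,0)$. Let $\delta_0$ be $\delta_a$ for $u\ge\varepsilon$, $\delta_b$ for $u\le-\varepsilon$, and linear in between.

With these coefficients, the Lemma gives a unique solution $\tilde\rho$ of (4) with the limits (3). It satisfies $\|\tilde\rho'\|\le C_0e^{-\delta_-\xi^2/2}$, with $C_0$ independent of $\rho$ and $\varepsilon$. The zero-sum functions with these limits and this bound form a convex set that is compact in the supremum norm. The map $\rho\mapsto\tilde\rho$ is continuous, by uniqueness and the uniform tails. Schauder's theorem provides a fixed point.

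On a maximal interval where $p<0$ we would have $w_p=0$, hence $p'\propto e^{-\delta_p\xi^2/2}$. Then $p$ is monotone there and vanishes at both ends, which is impossible. Thus $p\ge0$, and likewise $m\ge0$.

*The limit $\varepsilon\to0$.* Along a subsequence, $\rho$ and $I$ converge uniformly and $\delta_0$ converges weak-∗. The formulas (7) for $J_p,J_m$ hold on the whole line. On the open set $\Omega=\{p+m>0\}$, Eq. (4) holds almost everywhere with the unregularized $w$. There $E$ is locally bounded, $Q>0$, and $\delta_0$ has its correct value wherever $u\ne0$.

Near a zero of $u$ in $\Omega$,

$$u'=-s_0E-\delta_0(\xi u+Q)\le-\delta_-Q/2<0 .$$

So $u$ has at most one zero in each component of $\Omega$.

*Absence of ion-free points.* We claim that $W(e)<0$ at any finite right end $e$ of a component. Suppose that $W(e)\ge0$. Just left of $e$, $u$ has a fixed sign and $W\ge-CS$, where $S=\int_\xi^e\Pi$.

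If $u<0$ there, or if $Q(e)=0$, then (9) gives $\Pi'\ge-C(\Pi+S)$. As $\Pi(e)=0$, this implies $\Pi\le CS$. Gronwall's inequality then forces $\Pi\equiv0$ near $e$, a contradiction.

It remains to consider $u>0$ and $Q(e)>0$. Then $M(e)>0$, because $W(e)\ge0$. It follows that $m>0$ just left of $e$, since at a zero we would have $m'=\delta_mM>0$. From (11) and $m<p$,

$$(\ln Y)'\ge-C+z_mW/p .$$

The ratio $W/p$ is bounded below. This is clear if $W(e)>0$. If $W(e)=0$, then (9) gives $\Pi'\to-\delta_aQ(e)/z_a<0$, so $p\ge c(e-\xi)$, while $|W|\le C(e-\xi)$. Hence $Y$ cannot tend to zero at $e$. This contradiction proves the claim.

Reflecting $\xi$ and exchanging the electrolytes shows that $W>0$ at any finite left end. Since $W$ is nondecreasing, no component is bounded. The complement of $\Omega$ is thus empty or a closed interval. On such an interval $W$ would be constant, yet negative at one end and positive at the other. Therefore $\Omega=\mathbb R$.

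Consequently $u$ has exactly one zero $v$, and the solution is smooth on either side of it. At a zero of $p$ we would have $p'=0$ and hence $P=0$. The linear system for $(p,P)$ would then give $p\equiv0$. Thus $p>0$, and likewise $m>0$. ∎

## IV. The reaction front

We now consider the Liesegang limit $L=\ln(a_0/b_0)\to\infty$, at fixed valences and mobilities. Define

$$\lambda=\frac1{D_e}=\frac{\alpha}{1+l},\qquad E_0=\frac{\delta_p-\delta_a}{z_a+z_p},\qquad \mu=\delta_m+z_mE_0=\beta-k\lambda. \tag{12}$$

Here $D_e$ is the ambipolar diffusion coefficient of the outer salt, and $E_0\xi$ is the field in the far tail of that salt. A $\hat B$ ion in this field outruns the tail when $\mu<0$, that is, when

$$\frac1{D_a}-\frac1{D_p}>\frac{z_a+z_p}{z_mD_m}. \tag{13}$$

For $\mu\le0$ we need further constants. Let $\lambda_1=\beta/(1+k)$, the inverse diffusion coefficient of the salt $\hat A\hat B$. Then $\Delta=\lambda-\lambda_1>0$, and we set

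$$\gamma=\lambda+l\Delta,\quad \omega=\frac{l\Delta}\gamma,\quad \eta=\frac{(1+l)\Delta}\gamma<1,\quad g_1=\frac{|\mu|}{(1+k)\Delta},\quad g_2=\frac{\lambda_1}{(1+l)\Delta},$$

$$H=\begin{cases}\sqrt{D_f/D_m},&\mu=0,\\[2pt] \dfrac{(1+l)|\mu|+\beta}{k\,\mathrm B(g_1,g_2)}\,D_f,&\mu<0,\end{cases} \tag{14}$$

where $\mathrm B$ is Euler's beta function. The sign $\sim$ means that a ratio tends to 1, and $\asymp$ that it stays between positive constants.

**Theorem 2.** *For any choice of profiles with $L\to\infty$, eventually $v>0$, and*

$$\frac{a_0}{2b_0}\,\mathrm{erfc}\sqrt{\frac{D_f}{2D_e}}\ \sim\ K, \tag{15}$$

*where $K$ is given as follows.*

*(i) If $\mu>0$, then*

$$K=K_0,\qquad \frac{m(v)}{b_0}\to p_*,\qquad \frac{c_0}{b_0}=1+\frac{\Gamma+o(1)}{D_f}. \tag{16}$$

*The constants $K_0>0$, $p_*>0$ and $\Gamma$ are defined by planar autonomous systems in Sec. IV C. If $z_aD_a=z_mD_m$ or $D_a=D_p$, then $K_0=p_*=D_e/D_a$.*

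*(ii) If $\mu\le0$, then*

$$K=\Big(\frac{\delta_a}\gamma\Big)^{1-\omega}H^{\omega},\qquad \frac{m(v)}{b_0}\sim\Big(\frac{\delta_a}\gamma\Big)^{1-\eta}H^{\eta},\qquad \frac{c_0}{b_0}=1+O\Big(\frac{H^\eta}{D_f}\Big). \tag{17}$$

*In all cases $c_0/b_0\to1$, and $K$ is independent of $z_b$ and $D_b$.*

Inverting (15) gives

$$D_f/D_e=2L-\ln(4\pi L)-2\ln K+o(1), \tag{18}$$

where $D_f$ may be replaced by $2D_eL$ inside $K$. The coefficient of $-\ln L$ is therefore $1$ for $\mu>0$, $1+\omega$ for $\mu=0$, and $1+2\omega$ for $\mu<0$. For monovalent ions it jumps from $1$ through $4/3$ to $5/3$ as the threshold is crossed.

The rest of this section proves Theorem 2. We set $b_0=1$ and $\Phi(\xi)=\frac12\mathrm{erfc}(\xi\sqrt{\lambda/2})$.

### A. The outer electrolyte

By the Lemma, $\|I\|+\|\rho'\|\le Ca_0e^{-\delta_-\xi^2/2}$. Beyond $\xi_*=\sqrt{2L/\delta_-}$, the vector $\rho$ is therefore within $C/\xi_*$ of its limit, and so $v<\xi_*$.

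Next, $P=\int_\xi^\infty p$ and $M-\xi=\int_\xi^\infty(1-m)$. Integrating (5) twice bounds both by $C\|I(\xi)\|/\xi^2$. With (6) this gives

$$P+|M-\xi|\le C(1+p+m)/\xi\qquad(\xi\ge1). \tag{19}$$

Since $M$ is increasing, $M\le C\sqrt L$ for $\xi\le\xi_*+1$.

For $\xi\ge0$, Eq. (6) gives $|Em|\le C(1+\xi)(1+m)$, and hence $m'\ge-C(1+\xi)(1+m)$. On $[0,\xi_*+1]$, then, $1+m$ cannot fall by more than a constant factor over a distance $L^{-1/2}$. The bound on $M$ now implies

$$m\le CL\qquad(0\le\xi\le\xi_*). \tag{20}$$

If $v\le0$, then $p(0)\le m(0)$, and (6) and (20) give $\|I(0)\|\le CL$. This contradicts $a_0\le\int\|\rho'\|\le C\|I(0)\|$. Hence $v>0$, $p(v)=m(v)\le CL$ and $\|I(v)\|\le CL^{3/2}$.

Using $|J_m|\le|\xi|m+M$ on $[-\xi_*,\xi_*]$, and the Gaussian bound to the left of it, we also have

$$\int_{-\infty}^v|J_m|\le CL,\qquad\int_{-\infty}^v|\xi J_m|\le CL^{3/2}.$$

Behind the front, $h=\Pi/(1/z_a+1/z_p)$ has the form $p+\kappa m$ with $\kappa>-1$, so $h\asymp p$. With $G=J_p+\kappa J_m$, Eq. (9) becomes

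$$h'=-\lambda G+\nu J_m,\qquad G'=\xi h',$$

for a constant $\nu$. Solving for $G$,

$$G(\xi)=G(0)e^{-\lambda\xi^2/2}+\nu\int_0^\xi y\,e^{-\lambda(\xi^2-y^2)/2}J_m(y)\,dy .$$

The last term is $O(L^{3/2})$ pointwise, and its absolute integral over $(-\infty,v)$ is $O(L)$. Therefore

$$h=a_0-a_1+a_1\Phi+O(L),\qquad a_1=\sqrt{2\pi\lambda}\,G(0).$$

From $G(v)=O(L^{3/2})$ we get $a_1\Phi(v)=O(L^{3/2})$. Then $h(v)=O(L)$ gives $a_1=a_0+O(L^{3/2})$. Thus

$$h(\xi)=a_0\Phi(\xi)+O(L^{3/2})\qquad(\xi\le v). \tag{21}$$

Define $\xi_1$ by $a_0\Phi(\xi_1)=L^3$. Then $\xi_1<v$, $p(\xi_1)\sim L^3$, and $p\ge cL^3$ for $\xi\le\xi_1$. Moreover $\tau_1=\xi_1^2/2\sim L/\lambda$. On any interval $\tau-\tau_1=O(\ln L)$ we have, uniformly,

$$a_0\Phi(\xi)\sim L^3e^{-\lambda(\tau-\tau_1)}. \tag{22}$$

### B. Approach to the front

We work on $\tau_1/2\le\tau\le\tau_f=v^2/2$, where $\tau\asymp L$. A dot denotes $d/d\tau$, and we write $F=E/\xi$, $\bar P=P/\xi$, $\bar M=M/\xi$, $\bar Q=Q/\xi$. The equations are

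$$\dot p=(z_pF-\delta_p)p-\delta_p\bar P,\qquad \dot m=-(z_mF+\delta_m)m+\delta_m\bar M,$$

$$F=\frac{(\delta_p-\delta_a)(p+\bar P)+(\delta_a-\delta_m)(m-\bar M)}{(z_p+z_a)p+(z_m-z_a)m}. \tag{23}$$

From Sec. IV A,

$$\bar M\le C,\qquad \bar P+|\bar M-1|\le\frac{C(1+p)}L,\qquad F=E_0+O\Big(\frac{1+m}p+\frac1L\Big)\ \text{ if }p\ge1. \tag{24}$$

We call (23) with $\bar P=0$ and $\bar M=1$ the *limit system*. It approximates the true equations wherever $p$ stays bounded above and below. For this system (10) and (11) read

$$\dot X=-\alpha X-\delta_ap^l,\qquad \dot Y=-\beta Y+\delta_mp^k. \tag{25}$$

Returning to the true equations, the ratio $r=\bar M/m$ obeys

$$\dot r=\frac{1-r}{2\tau}+(z_mF+\delta_m)r-\delta_mr^2. \tag{26}$$

On $[\tau_1-L^{3/4},\tau_1]$, the constant term is $\sim1/(2\tau_1)$. By (20) and (24), the linear coefficient is $\mu+O(1/L)$. Compare $r$ from above and below with solutions whose coefficients are frozen at their extreme values.

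A frozen equation has roots $r_-<0<r_+$, and both $r_+/|r_-|$ and its inverse are $O(L)$. For any nonnegative initial value, $(r-r_+)/(r-r_-)$ starts at $O(L)$ and decays at the rate $\delta_m(r_+-r_-)\ge cL^{-1/2}$. After a time $L^{3/4}$ we therefore have $r\sim r_+$, that is,

$$r(\tau_1)\sim\begin{cases}\mu/\delta_m,&\mu>0,\\ (2\delta_m\tau_1)^{-1/2},&\mu=0,\\ (2|\mu|\tau_1)^{-1},&\mu<0.\end{cases} \tag{27}$$

### C. Background ions left behind: $\mu>0$

In the variables $(1/p,m)$, the limit system has a hyperbolic saddle at $(0,\delta_m/\mu)$, with eigenvalues $\lambda$ and $-\mu$. Consider the branch of its unstable manifold with $p>0$.

While $a>0$ we have $p^{1+k}\ge Y$, so $\dot Y\ge-\beta Y+\delta_mY^{k/(1+k)}$. Hence $Y$ and $p$ stay bounded below, and $|\dot p|\le Cp$. By (25), $X$ reaches zero transversally in finite time. Use $\sigma$ for the time along this orbit, with $\sigma=0$ at that point, and define

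$$p_*=p(0),\qquad K_0=\lim_{\sigma\to-\infty}p(\sigma)e^{\lambda\sigma}. \tag{28}$$

The limit exists and is positive because $\dot p/p=-\lambda+O(1/p)$.

We now show that the true solution follows this orbit. By (27), $m(\tau_1)\le C$. Choose $C_1$ large, and then $R>C_1$ large. While $m\le C_1$ and $p\ge R$, Eq. (24) gives

$$\dot m\le-\tfrac12\mu m+\delta_m\bar M,\qquad \dot p/p=-\lambda+O(1/p+1/L)\le-\tfrac12\lambda .$$

So $m\le C_1$ persists until $p=R$. This happens before the front, at a time $\tau_R=\tau_1+O(\ln L)$. Integrating $\dot p/p$ and using (22),

$$p=a_0\Phi(\xi)\exp[O(1/p)+o(1)]\qquad(\tau_1\le\tau\le\tau_R). \tag{29}$$

Shift the time origin to $\tau_R$ and take any convergent subsequence. The limit solves the limit system for all negative times, with $m$ bounded and $p\to\infty$ in the past. Since $\dot m=\delta_m-[\mu+o(1)]m$, it has $m\to\delta_m/\mu$ in the past. It is therefore the unstable branch. Continuous dependence and transversality carry the convergence up to the front. Equations (22), (28) and (29) then give $a_0\Phi(v)\to K_0$ and $m(v)\to p_*$.

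Direct substitution shows that $m\equiv\delta_m/\mu$, $F\equiv E_0$ solves the limit system whenever $E_0(z_m\delta_a-z_a\delta_m)=0$. In that case $p=(\delta_m/\mu)e^{-\lambda\sigma}$, so $K_0=p_*=\delta_m/\mu=D_e/D_a$.

It remains to find $c_0$. By (8),

$$c_0=1+\frac1v\int_v^\infty(1-b)\,d\xi. \tag{30}$$

Ahead of the front, the Lemma gives $\|\rho-\rho(\infty)\|\le Ce^{-\delta_-(\tau-\tau_f)}$. Equation (19) gives $\bar P\to0$ and $\bar M\to1$ uniformly. Equation (9) gives $\dot\Pi\ge-C\Pi+c$, so $\Pi$ stays away from zero. The profile therefore converges to the solution of

$$\dot p=(z_pF-\delta_p)p,\quad \dot b=z_bFb+\delta_b(1-b),\quad \dot m=-z_mFm+\delta_m(1-m), \tag{31}$$

with $F$ fixed by $m=p+b$, and with $p=m=p_*$ at $\sigma=0$. Dominated convergence in (30) gives (16), with $\Gamma=\int_0^\infty(1-b)\,d\sigma$.

### D. Background ions swept up: $\mu\le0$

*Step 1: $\min_{[\tau_1,\tau_f]}p\to\infty$.* Otherwise, along a subsequence, $p$ first reaches some fixed level $R\ge1$ at a time $\tau_R\le\tau_f$. Before that time $|\dot p|\le Cp$, so $\tau_R-\tau_1\to\infty$. Shifting the origin to $\tau_R$, we obtain in the limit a solution of (25) for all $\sigma\le0$, with $p\ge1$ and $X,Y\ge0$.

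The first equation of (25) gives $p^{1+l}\ge X\ge ce^{-\alpha\sigma}$ for $\sigma\le-1$. The second then gives

$$R^{1+k}\ge Y(0)\ge\delta_m\int_{-\infty}^{-1}e^{\beta\sigma}p^k\,d\sigma\ge c\int_{-\infty}^{-1}e^{\mu\sigma}\,d\sigma=\infty,$$

a contradiction.

By (9), $\dot\Pi\le-\delta_-\Pi+C\le-\delta_-\Pi/2$. Thus $\Pi\asymp p$ decays at least exponentially on $[\tau_1,\tau_f]$, and

$$\tau_f-\tau_1=O(\ln L),\qquad\int_{\tau_1}^{\tau_f}\frac{d\tau}p\to0,\qquad\int_{\tau_1}^{\tau_f}\frac{\bar P}p\,d\tau\to0. \tag{32}$$

Define

$$U(\tau)=X(\tau_1)^{1/(1+l)}e^{-\lambda(\tau-\tau_1)},\qquad V(\tau)=Y(\tau_1)^{1/(1+k)}e^{-\lambda_1(\tau-\tau_1)} .$$

Since $a(\tau_1)\sim p(\tau_1)\sim L^3$, Eq. (22) shows that $U\sim a_0\Phi$ on the whole interval.

*Step 2: $Y\sim V^{1+k}$ on $[\tau_1,\tau_f]$.* Put $\theta=m/p$ and

$$\zeta=\frac{Y^{1/(1+k)}}{X^{1/(1+l)}}=\frac{\theta^{1/(1+k)}}{(1-\theta)^{1/(1+l)}} .$$

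Equations (10) and (11) give $\dot\zeta/\zeta\ge\Delta-C/L$. So $\theta$ increases from $\theta(\tau_1)=O(L^{-2})$ to $1$. If $\tau_h$ is the time at which $\theta=1/2$, then also $\int_{\tau_1}^{\tau_h}\theta\,d\tau\le C$.

By (24) and (26),

$$\dot r\le\frac1{2\tau}+C\Big(\theta+\frac1p+\frac1L\Big)r .$$

With (27) and (32), this gives $r=O(L^{-1/2})$ up to $\tau_h$. After $\tau_h$ we have $r\le C/p$. Hence $\int_{\tau_1}^{\tau_f}r\,d\tau\to0$. The claim follows from $\dot Y/Y=-\beta-k\delta_p\bar P/p+\delta_mr$. In particular, $m(v)\sim V(\tau_f)$.

*Step 3: $X\sim U^{1+l}$ until shortly before the front.* We use

$$\dot X/X=-\alpha-l\delta_p\bar P/p-\delta_a\bar Q/a .$$

Up to $\tau_h$ we have $a\ge p/2$, so $\int\bar Q/a\,d\tau\to0$ by (32). After $\tau_h$, Eq. (20) gives $p\le CL$. Hence $\bar Q\le C$ and $\dot a\ge-C_2(1+a)$.

Let $N=a(\tau_h)$, which tends to infinity by Step 1. Put $T=(\ln N)/(2C_2)$ and $\tau_2=\tau_h+T$. Then $\tau_f\ge\tau_2+T$, and $a\ge\sqrt N-1$ on $[\tau_h,\tau_2]$. The integral of $\bar Q/a$ therefore remains $o(1)$ up to $\tau_2$, and $X\sim U^{1+l}$ on $[\tau_1,\tau_2]$.

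*Step 4: the front condition.* On $[\tau_2,\tau_f]$ we have, uniformly, $\theta\to1$, $p\sim V$ and $p\le CLe^{-cT}=o(L)$. By (24), $\bar M\to1$ and $\bar Q\to1$ there. Integrating (10) from $\tau_2$ to the zero of $X$ gives

$$U(\tau_2)^{1+l}\sim\delta_a\int_{\tau_2}^{\tau_f}V^le^{\alpha(\tau-\tau_2)}\,d\tau .$$

The integrand grows at the rate $\alpha-l\lambda_1=\gamma$, and $\tau_f-\tau_2\to\infty$. Therefore

$$U(\tau_f)^{1+l}\sim(\delta_a/\gamma)\,V(\tau_f)^l. \tag{33}$$

*Step 5: conservation of $\hat B$.* On $[\tau_1,\tau_2]$, Steps 2 and 3 give

$$p\sim U(1-\theta)^{-1/(1+l)}\sim V\theta^{-1/(1+k)} .$$

Hence

$$m\sim H_0\,\theta^{g_1}(1-\theta)^{g_2},\qquad H_0=V^{\lambda/\Delta}U^{-\lambda_1/\Delta}, \tag{34}$$

and $H_0$ does not depend on $\tau$. Since $M'=m$ and $\bar M(\tau_2)\to1$,

$$r(\tau_1)m(\tau_1)+\frac1{v^2}\int_{\tau_1}^{\tau_2}m\,d\tau\to1. \tag{35}$$

For $\mu=0$ we have $g_1=0$. By (27), the first term is $\sim H_0/(v\sqrt{\delta_m})$. The second is $O(H_0\ln L/L)$ and is negligible in comparison. Thus $H_0\sim H$.

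For $\mu<0$ the first term is $o(H_0/L)$. In the second, $\ln\zeta=\Delta\tau+\mathrm{const}+o(1)$, and the right side of (34) has a bounded logarithmic derivative with respect to $\ln\zeta$. We may therefore replace $d\tau$ by $d\ln\zeta/\Delta$. Using $\lambda_1+|\mu|=k\Delta$,

$$\int_{\tau_1}^{\tau_2}m\,d\tau\sim\frac{H_0}\Delta\int_0^1\theta^{g_1}(1-\theta)^{g_2}\left[\frac1{(1+k)\theta}+\frac1{(1+l)(1-\theta)}\right]d\theta=\frac{k\,\mathrm B(g_1,g_2)\,H_0}{(1+l)|\mu|+\beta}.$$

Again $H_0\sim H$.

Solving (33) and $H_0\sim H$ for $U(\tau_f)\sim a_0\Phi(v)$ and $V(\tau_f)\sim m(v)$ gives the first two relations in (17). The third follows from (8) and (19). This completes the proof of Theorem 2. ∎

For $\mu<0$, the first term of (35) tends to zero. All but a vanishing fraction of the $\hat B$ ions behind the front thus lie between $\xi_1$ and $v$, in a layer of width $O(\ln L/\sqrt L)$. The drift of charged species in a salt gradient is familiar from the diffusiophoretic banding of colloids [11], and the resulting layer resembles Kohlrausch's moving boundaries [12]. Here the layer forms without an imposed current and shifts the reaction front.

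## V. Consequences for Liesegang patterns

The model of Ref. [6] has monovalent ions with $D_a=D_b=D_m=D$ and $D_p=dD$. It always has $\mu=\lambda>0$, so the transition cannot occur in it. It also falls in the explicit case of Theorem 2(i).

**Corollary.** *In this model $D_e=2dD/(1+d)$ and, as $a_0/b_0\to\infty$,*

$$\mathrm{erfc}\sqrt{\frac{D_f}{2D_e}}\sim\frac{4d}{1+d}\,\frac{b_0}{a_0}. \tag{36}$$

*The ratio $\Gamma/D$ lies between $1$ and $(1+d^2)/(1+d)$.*

*Proof.* Equation (36) is (15) with $K_0=D_e/D$. For the second claim set $D=1$. Then (31) gives $F=(\delta_p-1)p/(2m)$ and $\dot m=1-m-(\delta_p-1)p/2$. Integrating the latter and using $b=m-p$,

$$\Gamma=1-p_*+\frac{1+\delta_p}2\int_0^\infty p\,d\sigma,\qquad p_*=\frac2{1+\delta_p}.$$

Since $0<p\le m$, the decay rate $-\dot p/p$ lies between $\delta_p$ and $(1+\delta_p)/2$. The term containing the integral therefore lies between $d$ and $p_*$, which gives the bounds. ∎

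At $d=1$, Eq. (36) agrees with the limit of the exact neutral result $\mathrm{erfc}\sqrt{D_f/2D}=2b_0/(a_0+b_0)$ [1]. In general, $D_f$ tends to $2d/(1+d)$ times its neutral value. A slow counterion can thus retard the front without bound, whereas a fast one can at most double $D_f$ in this limit. The density $c_0$ depends on $d$ only at order $1/L$. Both trends were seen numerically in Ref. [6].

In a simple nucleation-and-growth theory [2,6], successive band positions have the ratio $1+p_{\rm sp}$, with

$$p_{\rm sp}\approx\frac{D_cc^*}{D_f(c_0-c^*)} .$$

Here $D_c$ is the diffusion coefficient of $C$ and $c^*<b_0$ is its threshold concentration. Within that approximate theory, Theorem 2 gives, to leading order and for all valences and mobilities,

$$p_{\rm sp}\approx\frac{D_c\,c^*}{2D_e\,(b_0-c^*)\ln(a_0/b_0)}. \tag{37}$$

For $d=0.1$ this is $5.5$ times the neutral value. Reference [6] found a factor of about five with a different precipitation model at $a_0/b_0=100$. The comparison is only indicative, since the corrections to (37) decay logarithmically.

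The condition (13) can be met by ordinary ions. Consider $\mathrm{BaCl_2}$ entering a gel containing $\mathrm{H_2SO_4}$, idealized as fully dissociated, so that $A=\mathrm{Ba^{2+}}$, $\hat A=\mathrm{Cl^-}$ and $\hat B=\mathrm{H^+}$. The standard aqueous diffusion coefficients are $0.85$, $2.03$ and $9.31$, in units of $10^{-9}\,\mathrm{m^2/s}$. The two sides of (13) are then $0.68$ and $0.32$. The model predicts a band of concentrated acid that travels with the precipitation front.

## VI. Concluding remarks

A self-similar ionic front exists for every choice of mobilities and valences. In the Liesegang limit its motion is set at leading order by the ambipolar diffusion coefficient of the outer salt. The next terms depend on whether the inner background ion is left behind or swept up, and the sign of $\mu$ decides between the two. The mobility and valence of the inner reagent do not enter (18).

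We have not proved that the profile is unique, although Theorem 2 holds for every profile. Nor have we proved that solutions with a finite reaction rate converge to a profile at long times. The asymptotic laws hold at fixed mobilities and are not uniform near $\mu=0$.
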